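\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,tabularx,booktabs}
\usepackage[authoryear]{natbib}\setcitestyle{square}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Re{\mathbf{R}}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}
\newcommand{\eAB}{\varepsilon_{\mathrm{AB}}}
\newcommand{\eCD}{\varepsilon_{\mathrm{CD}}}
\newcommand{\mAB}{m_{\mathrm{AB}}}
\newcommand{\mCD}{m_{\mathrm{CD}}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\lo}{\underline{a}_Q}
\newcommand{\hi}{\overline{a}_Q}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The exact range of Allais tests]{The Exact Range of Valuation and Choice Tests of the Allais Paradox}
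\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\cite{ET} show that ``anything goes'' for the mean and sign valuation tests of the common ratio effect, taken one at a time, when the winning probability exceeds $1/2$ and risk aversion can be chosen freely. We determine the exact joint range of the two tests, for every winning probability and every strictly concave or strictly convex utility. With a free CRRA coefficient, anything goes for both tests at once if and only if the winning probability exceeds $1/2$. We also find the range for heterogeneous populations whose valuations respect dominance, and the range under i.i.d.\ utility shocks. Finally, we characterize the paired choice frequencies of heterogeneous expected utility agents with i.i.d.\ shocks. In the design of Kahneman and Tversky, the largest factor by which noise and heterogeneity can reduce the frequency of the safe choice is the golden ratio.
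\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The common ratio effect of \cite{allais1953} is among the main reasons economists doubt expected utility theory. The evidence for it comes from subjects who make noisy decisions and who differ from one another. To read that evidence, one needs to know which data noise and heterogeneity can produce on their own. We answer this question for the standard test statistics.

The experiment uses four lotteries. Lottery $A$ pays $x$ for sure, and $B$ pays $y>x$ with probability $p$. Lotteries $C$ and $D$ result from multiplying the two winning probabilities by $r<1$. Expected utility ranks both pairs in the same way, yet subjects choose $A$ more often than $C$. \cite{loomes} and \cite{MNOSS} (MNOSS) observe that additive noise can create this pattern. MNOSS therefore elicit, for each pair, the amount $x$ that makes a subject indifferent. Their \df{mean test} compares the means of the two valuations. Their \df{sign test} asks whether each valuation is the larger one half of the time.

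\cite{ET} (ET) respond with an ``anything goes'' result, their Proposition~1. Suppose that $p>1/2$, and that the errors in the two tasks are symmetric and equal in distribution up to scale. Then every pair of positive means arises for some CRRA utility and some errors. A separate construction yields every value of the sign statistic in $(0,1)$. This leaves open whether the two tests can mislead together, whether $p>1/2$ is needed, and what the tests jointly reveal about an agent with a given utility.

Our main result, Theorem~\ref{thm:main}, answers all three questions. It gives a necessary and sufficient condition on the two means and the sign statistic, for every $p$ and every strictly concave or strictly convex utility. The condition is a trade-off: the more the errors separate the means, the closer the sign statistic must be to $1/2$. When $p>1/2$, extreme risk aversion removes the trade-off. Then anything goes for all three numbers at once, even if the errors must have a joint density and unimodal marginals. When $p\le 1/2$ this fails, and we describe the means that remain (Corollary~\ref{cor:crra}).

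Next we ask what survives when utility is unknown and differs across subjects. If subjects are risk averse and never value a lottery above its top prize, then the aggregate statistics fill an explicit polytope (Theorem~\ref{thm:pop}). So the mean and sign tests, each biased on its own, combine into an unbiased test.

We then turn to the model that started the debate, expected utility with i.i.d.\ additive shocks (iAREU). For this model ET find the direction of the bias in the mean test. We find the exact range of the means for every CRRA utility (Theorem~\ref{thm:iid}). ET also show that, for a single agent, the majority choice cannot switch between the two pairs, and they recommend testing this property. Aggregation can produce such a switch; see \cite{wilcox} and MNOSS. Theorem~\ref{thm:choice} determines the choice frequencies of arbitrary iAREU populations, and hence the largest rejection region that is immune to aggregation. Table~\ref{tab:summary} compares these results with those of ET.

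\begin{table}[ht]
\footnotesize\centering
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\toprule
Setting & ET & This paper\\
\midrule
Valuations, given utility & Means and sign separately, CRRA & Exact joint range, any strictly concave or convex utility\\ \addlinespace
Valuations, free CRRA coefficient & Anything goes separately if $p>1/2$ & Anything goes jointly if and only if $p>1/2$\\ \addlinespace
Valuations in $[0,y]$, risk-averse population & & Exact polytope\\ \addlinespace
Valuations, iAREU & Direction of the bias & Exact range, CRRA\\ \addlinespace
Choices, iAREU & Unbiased test for one agent & Exact range for populations\\
\bottomrule
\end{tabularx}
\medskip
\caption{Comparison of results. The population ranges are exact up to boundary points.}\label{tab:summary}
\end{table}

Two recent papers are close in method. \cite{OSSW} derive attainable sets for a choice frequency and a valuation frequency under symmetric noise and heterogeneity. \cite{si} characterizes aggregate choice under simple scalability and related models by taking convex hulls. We share their view of a test as a comparison with an attainable set. Our valuation results concern different statistics, and our choice result uses a restriction that goes beyond symmetry and scalability: the noise is a difference of two i.i.d.\ variables. The closest mathematical precedent for that result is the ``123 theorem'' of \cite{AY}.

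Section~\ref{sec:implications} draws out the consequences for experiments. All proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}

Write $(x,p)$ for the lottery that pays $x$ with probability $p$ and nothing otherwise. Fix $0<x<y$ and $p,r\in(0,1)$, and let
\[
A=(x,1),\qquad B=(y,p),\qquad C=(x,r),\qquad D=(y,rp).
\]
A \df{utility} is a continuous, strictly increasing $u:\Re_+\to\Re_+$ with $u(0)=0$. We write $h=u^{-1}$ and $b=p\,u(y)$. A \df{CRRA} utility is $u(m)=m^\gamma$ with $\gamma>0$.

\subsection{Valuation tasks}

As in ET's Proposition~1, an expected utility agent reports
\begin{equation}\label{eq:val}
\mAB=h(b+\eAB),\qquad \mCD=h(b+\eCD).
\end{equation}
Fix $c>0$ with $[b-c,b+c]\subseteq u(\Re_+)$. The errors are \df{admissible} if
\begin{enumerate}
\item $(\eAB,\eCD)$ has a joint density, with convex support contained in $[-c,c]^2$;
\item $\eAB$ is symmetric about zero, and $\eAB\eqd k\,\eCD$ for some $k>0$.
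\end{enumerate}
In ET's numbering, the first condition supplies the regularity in Assumption~1 and the second is Assumption~2b. Symmetric errors must satisfy $|\varepsilon|\le b$ for \eqref{eq:val} to be defined. For CRRA utility the choice $c=b$ therefore imposes no extra bound, and it is the setting of ET.\footnote{ET's proof writes $\eCD/r$ where we write $\eCD$. This only changes $k$.} The statistics of interest are
\[
z_1=\E[\mAB],\qquad z_2=\E[\mCD],\qquad q=\Pr(\mAB>\mCD).
\]
The mean test checks $z_1=z_2$, and the sign test checks $q=1/2$.

\subsection{The iAREU model}

In the \df{iAREU} model, the agent adds i.i.d.\ shocks $\xi_A,\xi_B,\xi_C,\xi_D$ to the expected utilities of the four lotteries. Valuations are then given by \eqref{eq:val} with
\begin{equation}\label{eq:iid}
\eAB=\xi_B-\xi_A,\qquad \eCD=(\xi_D-\xi_C)/r.
\end{equation}
When we study choices, we take the shocks to be atomless. With $d=u(x)-p\,u(y)$, the probabilities of choosing $A$ over $B$ and $C$ over $D$ are
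\[
\rho(A,B)=\Pr(\xi_B-\xi_A\le d),\qquad \rho(C,D)=\Pr(\xi_D-\xi_C\le rd).
\]

\subsection{Populations and tests}

A \df{population} is a finite mixture of agents, each with their own utility and error distribution. Its statistics are the weighted averages of theirs. The \df{range} of a model is the set of statistics that it can generate. A test is \df{unbiased} if it rejects no point of the range. Like ET, we use this term for exact statistics, without sampling error.

\section{Valuation tests}

\subsection{The joint range}

Let $u$ be strictly concave or strictly convex. Define
\[
L=h(b),\qquad H=\frac{h(b+c)+h(b-c)}2,\qquad
G(s)=\frac{h(b+cs)+h(b-cs)-2L}{2(H-L)}.
\]
Here $L$ is the valuation without noise, and $H$ is the mean valuation under the largest symmetric noise. In both cases $G$ is continuous, strictly increasing and strictly convex on $[0,1]$, with $G(0)=0$ and $G(1)=1$. We measure the means on the same scale:
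\[
a_i=\frac{z_i-L}{H-L},\qquad i=1,2.
\]

For $Q\in(0,1]$ and $\theta\in(0,1)$, let
\[
\lo(\theta)=\int_0^1G\big(\theta^{\lceil t/Q\rceil}\big)\,dt,\qquad
\hi(\theta)=\int_0^1G\big(\theta^{\lfloor t/Q\rfloor}\big)\,dt.
\]
Both integrals are finite sums. The function $\lo$ is an increasing bijection of $(0,1)$, so we may define the \df{frontier} $\Phi_Q=\hi\circ\lo^{-1}$.

\begin{theorem}\label{thm:main}
Let $u$ be strictly concave or strictly convex, and let $p,r\in(0,1)$. There are admissible errors that generate $(z_1,z_2,q)$ if and only if $a_1,a_2,q\in(0,1)$ and
\begin{equation}\label{eq:main}
\max\{a_1,a_2\}<\Phi_Q\big(\min\{a_1,a_2\}\big),\qquad\text{where } Q=2\min\{q,1-q\}.
\end{equation}
\end{theorem}

The frontier has a simple source. Suppose that the smaller error is distributed as $\theta$ times the larger one. The sign statistic allows the size of the larger error to put mass at most $Q$ on any interval $(\theta t,t]$. The extreme case puts mass $Q$ on $c$, mass $Q$ on $\theta c$, and so on until the mass runs out. Its normalized means are $\lo(\theta)$ and $\hi(\theta)$.

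The proof shows that $a<\Phi_Q(a)<a+Q$ and $\Phi_Q(a)\ge Q$. In particular, the biases of the two tests always satisfy
\[
\frac{|z_1-z_2|}{|H-L|}+|2q-1|<1 .
\]

\begin{example}
Take ET's parameters $y=30$ and $p=0.8$, with $\gamma=1/2$ and $c=b$. Then $L=19.2$, $H=38.4$ and $G(s)=s^2$. The means $(24,33.6)$ correspond to $(a_1,a_2)=(1/4,3/4)$. This point lies on the frontier for $Q=5/8$, at $\theta^2=1/3$. The means are therefore compatible with $q$ exactly when $5/16<q<11/16$.
\end{example}

\subsection{When anything goes}

For CRRA utility and $c=b$, we have
\begin{equation}\label{eq:LH}
L=y\,p^{1/\gamma},\qquad H=\tfrac y2\,(2p)^{1/\gamma}.
\end{equation}

\begin{corollary}\label{cor:crra}
Consider CRRA utilities with $\gamma\in(0,1)$, and let $c=b$. Write $\underline z=\min\{z_1,z_2\}$ and $\overline z=\max\{z_1,z_2\}$.
\begin{enumerate}
\item Let $p>1/2$ and $(z_1,z_2,q)\in\Re^2_{++}\times(0,1)$. Admissible errors generate $(z_1,z_2,q)$ whenever
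\[
y\,p^{1/\gamma}<\underline z\quad\text{and}\quad \overline z<\min\{q,1-q\}\,y\,(2p)^{1/\gamma},
\]
and hence for all small $\gamma$. For small enough $\gamma$, both errors can also be taken to be unimodal.
\item Let $p\le1/2$. The pair $(z_1,z_2)$ is generated by some $\gamma$ and some admissible errors if and only if
\[
0<\underline z<py\quad\text{and}\quad \overline z<\frac y2\Big(\frac{\underline z}{y}\Big)^{\ln(2p)/\ln p}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
ET obtain the square $(L,H)^2$ of means from two-point errors. They obtain the values $q\ne1/2$ from a different distribution, which puts positive mass on a line segment. Theorem~\ref{thm:main} contains both statements, as the sections $q=1/2$ and $z_1=z_2$ of the joint range, and attains them with densities on convex supports.
\end{remark}

\subsection{Unknown and heterogeneous utility}

Large means in Corollary~\ref{cor:crra} require valuations above $y$, and these violate dominance. With symmetric errors, valuations stay in $[0,y]$ exactly when the errors are bounded by $c=\min\{p,1-p\}\,u(y)$. If $p\le1/2$, this is no restriction. Let
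\[
M=\frac y2\,\min\Big\{1,\frac p{1-p}\Big\}.
\]

\begin{theorem}\label{thm:pop}
Consider populations in which every agent has a concave utility, admissible errors, and valuations in $[0,y]$. The closure of their range is the set of $(z_1,z_2,q)\in\Re^2_+\times[0,1]$ such that
\begin{equation}\label{eq:pop}
|z_1-z_2|\le M\,\min\Big\{2q,\ 2(1-q),\ 1-\frac{\min\{z_1,z_2\}}{py}\Big\}.
\end{equation}
Inequality \eqref{eq:pop} continues to hold if admissibility is weakened to the requirement that each error is symmetric about zero and $\Pr(\eAB=\eCD)=0$.
\end{theorem}

The inequality involves only the design and the three statistics. It also shows that the failure of ``anything goes'' for $p\le 1/2$ is not special to CRRA utility.

\subsection{Valuations under iAREU}

Admissible errors have a free relative scale and a free dependence structure. The iAREU model has neither, and it gives $q=1/2$ whenever shocks are atomless. What remains is the range of the means.

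\begin{theorem}\label{thm:iid}
Let $u$ be CRRA with $\gamma\ne1$, and let $c=b$. As the shock distribution in \eqref{eq:iid} varies over all distributions for which $|\eCD|\le b$, the range of $(a_1,a_2)$ is
\[
\Big\{\big(t\,G(rs),\ t\,G(s)\big):\ 0\le t\le\tfrac12,\ 0\le s\le1\Big\}.
\]
\end{theorem}

Thus two-point shocks already generate every possible pair of means. Since $G$ is continuous, shocks with densities generate a dense subset. For $\gamma=1/2$ and $\gamma=1/3$ we have $G(s)=s^2$, and the square $(L,H)^2$ is replaced by a segment of the line $z_1-L=r^2(z_2-L)$.

\section{Paired choice tests}

ET's \df{strong paired choice test} requires that $\rho(A,B)\ge1/2$ if and only if $\rho(C,D)\ge1/2$. A single iAREU agent passes it, but a population need not. MNOSS allow for heterogeneity and general noise, and reject only when $|\rho(A,B)-\rho(C,D)|>1/2$. ET show by simulation that this criterion has little power. We now find how much more can be rejected under iAREU, with no restriction on heterogeneity.

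The answer depends on the design only through $n=\lceil 1/r\rceil\ge2$. For $\lambda\in[1,2]$, define $v_n(\lambda)$ by
\begin{equation}\label{eq:v}
\frac1{v_n(\lambda)}=\max\Big\{\frac{n-1}\lambda+\frac2{\lambda+1},\ \ \frac{n-2}\lambda+\frac{4\lambda-2}{\lambda^2+\lambda-1}\Big\}.
\end{equation}
The function $v_n$ is continuous and positive, with $v_n(1)=1/n$, and it is nondecreasing by Lemma~\ref{lem:123} below. So the equation $v_n(\lambda)=2-\lambda$ has a unique solution $\lambda_n\in(1,2)$.

\begin{theorem}\label{thm:choice}
Consider populations of iAREU agents with arbitrary utilities and arbitrary atomless shocks. The closure of the range of $(\rho(A,B),\rho(C,D))$ is the set of $(\rho_1,\rho_2)\in[0,1]^2$ such that
\begin{equation}\label{eq:choice}
\big|(2\rho_1-1)-\lambda(2\rho_2-1)\big|\le1-v_n(\lambda)\qquad\text{for all }\lambda\in[1,\lambda_n].
\end{equation}
The closure is the same if shocks must have strictly positive densities. In particular,
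\begin{equation}\label{eq:two}
|\rho(A,B)-\rho(C,D)|\le\frac{n-1}{2n}\qquad\text{and}\qquad\rho(A,B)\le\lambda_n\,\rho(C,D),
\end{equation}
and neither constant can be lowered.
\end{theorem}

The second term in \eqref{eq:v} minus the first has the sign of $(\lambda-1)(\lambda^2-\lambda-1)$. So the first term is the maximum up to the golden ratio, and there the equation for $\lambda_n$ reads $(n+2)\lambda(\lambda-1)=2(n-1)$. This gives
\[
\lambda_2=\frac{1+\sqrt3}2\approx1.366,\quad
\lambda_3=\frac{5+\sqrt{105}}{10}\approx1.525,\quad
\lambda_4=\frac{1+\sqrt5}2\approx1.618.
\]

\begin{remark}
If the noise is only assumed to be symmetric and the same in both choices, then each agent's $\rho(C,D)$ lies between $1/2$ and $\rho(A,B)$. This yields \eqref{eq:two} with the constants $1/2$ and $2$. The gain in Theorem~\ref{thm:choice} comes from the i.i.d.\ structure. \cite{AY} prove that $\Pr(|\xi-\xi'|\le1)<(2n-1)\Pr(|\xi-\xi'|\le r)$ for i.i.d.\ $\xi,\xi'$, with the best possible factor. The boundary in \eqref{eq:choice} requires the best \emph{affine} comparisons between these two probabilities, which Lemma~\ref{lem:123} provides for the relevant slopes.
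\end{remark}

\section{Implications}\label{sec:implications}

First, agreement between the mean and sign tests is no safeguard when $p>1/2$ and valuations are unbounded. A single expected utility agent can produce any verdict from both.

Second, valuations are informative when they respect dominance. Under the assumptions of Theorem~\ref{thm:pop}, a gap of $\Delta$ between the means requires that at least a fraction $\Delta/(2M)$ of the paired valuations point in each direction. The bound on valuations is an assumption about the errors; it is not secured by censoring responses at $y$.

Third, paired choices remain informative under arbitrary heterogeneity. Take $r=1/4$, as in Problems~3 and~4 of \cite{KT}. The frequencies $(0.70,0.45)$ fail the strong test, but an iAREU population generates them. The frequencies $(0.95,0.55)$ pass both the strong test and the criterion of MNOSS, but no iAREU population generates them. Kahneman and Tversky observe $(0.80,0.35)$, which passes the criterion of MNOSS. The difference $0.45$ exceeds $3/8$, and the ratio $2.29$ exceeds the golden ratio (and even the cruder bound $2$). This compares point estimates; we make no claim about statistical significance.

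\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We first relate the sign statistic to the marginals. Lemma~\ref{lem:sign} adapts the classical bounds for a sum with given marginals \citep{makarov,ruschendorf} to symmetric errors with a joint density.

\begin{lemma}\label{lem:sign}
Write $Q=2\min\{q,1-q\}$.
\begin{enumerate}
\item Let $X$ and $Y$ each be symmetric about zero, with $\Pr(X=Y)=0$ and $\Pr(X>Y)=q$. Then $\big|\Pr(|Y|>t)-\Pr(|X|>t)\big|\le Q$ for all $t\ge0$.
\item Let $S$ take values in $(0,1)$ and have a positive density there. Let $\theta\in(0,1]$, and suppose that $\sup_{t>0}\Pr(t<S\le t/\theta)<Q$. Then there are admissible errors with $|\eAB|\eqd c\theta S$, $|\eCD|\eqd cS$, and $\Pr(\eAB>\eCD)=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference equals $2\delta$, where
\[
\delta=\Pr(Y>t)-\Pr(X>t)=\Pr(Y<-t)-\Pr(X<-t).
\]
Exchanging $X$ and $Y$ leaves $Q$ unchanged, so assume $\delta\ge0$. Then $\delta\le\Pr(Y>t\ge X)\le1-q$ and $\delta\le\Pr(Y<-t\le X)\le q$.

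(2) Changing the sign of both errors replaces $q$ by $1-q$, so assume $q\le1/2$. Let $F_1$ and $F_2$ be the distribution functions of the symmetric laws whose absolute values are distributed as $c\theta S$ and $cS$. By hypothesis,
\[
\delta:=\sup|F_1-F_2|=\tfrac12\sup_{t>0}\Pr(t<S\le t/\theta)<q.
\]
Take independent $V$ and $T$, uniform on $(0,1)$ and on $(\delta,q)$. Let $V'$ be the fractional part of $V+T$. The pair $(V,V')$ has a joint density and uniform marginals. Hence $X=F_1^{-1}(V)$ and $Y=F_2^{-1}(V')$ have a joint density and marginals $F_1,F_2$. If $V+T<1$, then
\[
F_2(Y)=V+T>F_1(X)+\delta\ge F_2(X),
\]
so $Y>X$. Therefore $\Pr(X>Y)\le\Pr(V+T\ge1)=\E[T]<q$.

Under the independent coupling of $F_1$ and $F_2$, the same probability is $1/2\ge q$. Some mixture of the two couplings, with positive weight on the independent one, thus gives exactly $q$. It has a density, and its support is the rectangle $[-c\theta,c\theta]\times[-c,c]$.
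\end{proof}

\noindent\textbf{The frontier.} Let $U$ be uniform on $(0,1)$ and $N=\lfloor U/Q\rfloor$. Then $\hi(\theta)=\E[G(\theta^N)]$ and $\lo(\theta)=\E[G(\theta^{N+1})]$. The probabilities $w_j=\Pr(N=j)$ are nonincreasing and eventually zero, with $w_0=Q$. Summing by parts,
\begin{equation}\label{eq:gap}
\hi(\theta)-\lo(\theta)=Q-\sum_{j\ge1}(w_{j-1}-w_j)\,G(\theta^j).
\end{equation}
The coefficients $w_{j-1}-w_j$ are nonnegative and sum to $Q$. So \eqref{eq:gap} is strictly decreasing in $\theta$ and lies in $(0,Q)$. It follows that $a<\Phi_Q(a)<a+Q$. Also $\Phi_Q(a)\ge w_0G(1)=Q$.

Exchanging the two tasks preserves admissibility, swaps $a_1$ and $a_2$, and leaves $Q$ unchanged. We use this in both directions of the proof.

\smallskip
\noindent\textbf{Necessity.} Take admissible errors, with $\eAB\eqd\theta\,\eCD$ and $\theta\in(0,1]$. Let $S=|\eCD|/c$. By symmetry,
\begin{equation}\label{eq:means}
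a_1=\E[G(\theta S)],\qquad a_2=\E[G(S)].
\end{equation}
Since $S$ is atomless, $0<a_1\le a_2<1$. Since $h$ is strictly increasing, $q=\Pr(\eAB>\eCD)$. The difference $\eAB-\eCD$ has mean zero and is almost surely nonzero, so $q\in(0,1)$. If $\theta=1$, then $a_2=a_1<\Phi_Q(a_1)$ and we are done.

Let $\theta<1$. Lemma~\ref{lem:sign}(1) gives $\Pr(t<S\le t/\theta)\le Q$ for all $t>0$. Adding these inequalities for $t=\theta,\dots,\theta^j$ gives $\Pr(S>\theta^j)\le jQ$. Hence, for $j\ge1$ and $s\in[\theta^j,\theta^{j-1})$,
\[
\Pr(S>s)\le\min\{1,jQ\}=\Pr(\theta^N>s).
\]
So $\theta^N$ first-order stochastically dominates $S$. The two laws differ, since $S$ is atomless. As $G$ is strictly increasing, $a_1<\lo(\theta)$. That is, $\theta_0:=\lo^{-1}(a_1)<\theta$.

The function $G(s)-G(\theta s)$ is nondecreasing, because $G$ is increasing and convex. Using dominance again, and then the monotonicity of \eqref{eq:gap},
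\[
a_2-a_1\le\hi(\theta)-\lo(\theta)<\hi(\theta_0)-\lo(\theta_0)=\Phi_Q(a_1)-a_1 .
\]
This is \eqref{eq:main}.

\smallskip
\noindent\textbf{Sufficiency.} Let $a_1\le a_2<\Phi_Q(a_1)$ and $\theta_0=\lo^{-1}(a_1)$. Take $W$ uniform on $(0,1)$ and independent of $N$, and set
\[
S=W^\tau\theta_0^{N},\qquad\tau>0.
\]
Since $\Pr(N=0)>0$, this variable has a positive density on $(0,1)$. The expectation $\E[G(S)]$ is continuous in $\tau$. It tends to $\Phi_Q(a_1)$ as $\tau\to0$ and to $0$ as $\tau\to\infty$. Choose $\tau$ with $\E[G(S)]=a_2$. Because $\E[G(\theta_0S)]<\lo(\theta_0)=a_1\le a_2$, there is $\theta\in(\theta_0,1]$ with $\E[G(\theta S)]=a_1$.

Let $\pi(t)=\Pr(t<S\le t/\theta)$. Given $W$ and $t>0$, the interval $(t,t/\theta]$ contains at most one of the points $W^\tau\theta_0^j$, $j\ge0$, and it contains none if $W^\tau\le t$. Thus $\pi(t)\le Q\,\Pr(W^\tau>t)<Q$. The function $\pi$ is continuous on $[0,\infty)$ and vanishes at $0$ and on $[1,\infty)$, so $\sup\pi<Q$. Lemma~\ref{lem:sign}(2) and \eqref{eq:means} complete the proof. \qed

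\subsection{Proof of Corollary~\ref{cor:crra}}

\noindent\textbf{Part 1.} By \eqref{eq:LH}, the two inequalities say that $L<\underline z$ and $\overline z<QH$. Hence $0<a_i<Q\le1$ for $i=1,2$. Since $\Phi_Q\ge Q$, Theorem~\ref{thm:main} applies. The inequalities hold for small $\gamma$ because $p<1<2p$.

For unimodality, assume $z_1\le z_2$ and let $\gamma$ be small. Take $S=W^\tau$ with $W$ uniform on $(0,1)$. Choose $\tau>0$, and then $\theta\in(0,1]$, so that \eqref{eq:means} holds. By convexity $G(\theta s)\le\theta G(s)$, so $\theta\ge a_1/a_2$. This lower bound tends to $z_1/z_2>0$ as $\gamma\to0$. Fix $s_0\in(0,1)$ with $p(1+s_0)>1$. The event $\eCD>bs_0$ alone gives
\[
z_2\ge\tfrac12\big(1-s_0^{1/\tau}\big)\,y\,\big(p(1+s_0)\big)^{1/\gamma}.
\]
Hence $\tau\to\infty$ as $\gamma\to0$, and $\sup_t\Pr(t<S\le t/\theta)=1-\theta^{1/\tau}\to0$. So Lemma~\ref{lem:sign}(2) applies for small $\gamma$. Once $\tau>1$, the density of $S$ is decreasing, and both errors are unimodal.

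\smallskip
\noindent\textbf{Part 2.} We have $\Phi_1\equiv1$. So, by Theorem~\ref{thm:main}, the means are attained for a given $\gamma$ exactly when $L<\underline z\le\overline z<H$. Since $H\le py$, this requires $0<\underline z<py$. In that case $\kappa_0=\ln(\underline z/y)/\ln p$ exceeds $1$, and $L<\underline z$ is equivalent to $1/\gamma>\kappa_0$. Now $H$ is continuous and nonincreasing in $1/\gamma$. A suitable $\gamma$ therefore exists if and only if $\overline z<\frac y2(2p)^{\kappa_0}$, which is the stated bound. \qed

\subsection{Proof of Theorem~\ref{thm:pop}}

Let $P$ be the set in the statement and $\Delta=|z_1-z_2|$. Note that $M\le py$. The third constraint in \eqref{eq:pop} can be written as
\[
\frac{z_1+z_2}{2py}+\Big(\frac1M-\frac1{2py}\Big)\Delta\le1,
\]
so $P$ is closed and convex. For necessity it is thus enough to consider one agent.

\smallskip
\noindent\textbf{Necessity.} Rescale utility and errors so that $u(y)=1$. Then $b=p$ and $c=\min\{p,1-p\}$. The function $g(e)=\frac12[h(p+e)+h(p-e)]$ is continuous and nondecreasing on $[0,c]$, from $L=g(0)$ to $H=g(c)$. Being convex, $h$ lies below the piecewise linear function $h_L$ through $(0,0)$, $(p,L)$ and $(1,y)$. Therefore
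\begin{equation}\label{eq:HL}
H-L\le\frac c2\Big(\frac{y-L}{1-p}-\frac Lp\Big)=M\Big(1-\frac L{py}\Big).
\end{equation}
By symmetry of the errors, $z_1=L+\int_0^c\Pr(|\eAB|>e)\,dg(e)$, and similarly for $z_2$. Lemma~\ref{lem:sign}(1) gives $\Delta\le Q(H-L)\le QM$, which covers the first two constraints.

Both means lie in $[L,H]$. Write $\min\{z_1,z_2\}=L+t$, so that $t\ge0$ and $\Delta\le H-L-t$. By \eqref{eq:HL} and $M\le py$,
\[
\frac{L+t}{py}+\frac\Delta M\le1+\frac t{py}-\frac tM\le1 .
\]
This is the third constraint.

\smallskip
\noindent\textbf{Sufficiency.} Take a point of $P$, say with $z_1\le z_2$, and let $\omega=\Delta/M\in[0,1]$. By \eqref{eq:pop}, we have $z_1\le(1-\omega)py$ and $\omega/2\le q\le1-\omega/2$. So the point equals $\omega\,(0,M,\frac12)+(1-\omega)(z,z,q')$ for some $z\in[0,py]$ and $q'\in[0,1]$. Hence $P$ is the convex hull of
\[
(0,0,0),\ \ (0,0,1),\ \ (py,py,0),\ \ (py,py,1),\ \ (0,M,\tfrac12),\ \ (M,0,\tfrac12).
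\]
The range is convex, so it suffices to approximate these six points.

For $\ell\in\{0,py\}$ and $\eta\in(0,1)$, let $h(e)=(1-\eta)h_\ell(e)+\eta ye^2$, where $h_\ell$ is extended linearly beyond $1$. This is the inverse of a strictly concave utility with $u(y)=1$. As $\eta\to0$, the pair $(L,H)$ tends to $(0,M)$ if $\ell=0$, and to $(py,py)$ if $\ell=py$. By Theorem~\ref{thm:main}, the closure of this agent's range contains $(L,L,0)$, $(L,L,1)$, $(L,H,\frac12)$ and $(H,L,\frac12)$. Letting $\eta\to0$ gives all six points. \qed

\subsection{Proof of Theorem~\ref{thm:iid}}

The key use of the i.i.d.\ structure is a moment inequality. Its proof rests on the classical fact that $|s|^3$ is conditionally positive definite of order two (see, e.g., \citealp{micchelli}).

\begin{lemma}\label{lem:cubic}
If $\xi,\xi'$ are bounded and i.i.d., then $\E\big[3|\xi-\xi'|^2-2|\xi-\xi'|^3\big]\le\frac12$.
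\end{lemma}

\begin{proof}
Assume $\E[\xi]=0$. Let $\eta,\eta'$ be uniform on $\{-\frac12,\frac12\}$, with all four variables independent. Let $\nu$ be the law of $\xi$ minus the law of $\eta$. By scaling, there is $K>0$ such that
\[
|s|^3=K\int_0^\infty\big(\cos(ts)-1+\tfrac12t^2s^2\big)\,t^{-4}\,dt\quad\text{for all }s.
\]
The signed measure $\nu$ has total mass zero and first moment zero. Hence
\[
\iint|s-s'|^3\,d\nu(s)\,d\nu(s')=K\int_0^\infty\Big|\int e^{its}\,d\nu(s)\Big|^2t^{-4}\,dt\ge0.
\]
In other words, $\E|\xi-\xi'|^3\ge2\,\E|\xi-\eta|^3-\E|\eta-\eta'|^3$, where the last term is $\frac12$. For every $s$,
\[
\E|s-\eta|^3\ge\tfrac12\big[(\tfrac12-s)^3+(\tfrac12+s)^3\big]=\tfrac18+\tfrac32s^2 .
\]
So $\E|\xi-\xi'|^3\ge3\,\E[\xi^2]-\frac14=\frac32\,\E|\xi-\xi'|^2-\frac14$.
\end{proof}

Let $\kappa=1/\gamma$, so that $G(s)=[(1+s)^\kappa+(1-s)^\kappa-2]/(2^\kappa-2)$. The bound $|\eCD|\le b$ says that the shocks lie in an interval of length $rb$. After translating and rescaling them,
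\[
(a_1,a_2)=\big(\E[G(rS)],\E[G(S)]\big),\qquad S=|\xi-\xi'|,
\]
where $\xi,\xi'$ are arbitrary i.i.d.\ variables in $[0,1]$. If $\xi$ is supported on $\{0,s\}$ with $s>0$, then $\Pr(S=s)$ can be any $t\in[0,\frac12]$. So every point of the stated set is attained.

For the converse, let $F$ be the distribution function of $\xi$. Convexity gives
\[
a_2\le\E[S]=2\int_0^1F(1-F)\le\tfrac12 .
\]
If $\kappa\in\{2,3\}$, then $G(s)=s^2$ and $a_1=r^2a_2$, and we are done. Otherwise let $\sigma\in\{-1,1\}$ be the sign of $(\kappa-2)(\kappa-3)$. Define $\varphi$ on $[0,1]$ by $\varphi(G(s))=G(rs)$.

\smallskip
\noindent\textbf{Step 1: $\sigma\varphi$ is strictly concave.} For $\alpha\ne0$, the function
\[
f_\alpha(s)=\frac{(1+s)^\alpha-(1-s)^\alpha}\alpha
\]
is positive and increasing on $(0,1)$. Both $G'/f_{\kappa-1}$ and $\sigma G'''/f_{\kappa-3}$ are positive constants. Substituting $s=\tanh w$, the elasticity of $f_\alpha$ is
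\[
e_\alpha(s)=\frac{sf_\alpha'(s)}{f_\alpha(s)}=\frac\alpha2\Big(1+\frac{\sinh((2-\alpha)w)}{\sinh(\alpha w)}\Big).
\]
The ratio $\sinh(k_1w)/\sinh(k_2w)$ is strictly increasing in $w>0$ when $k_1>k_2>0$. So $e_\alpha$ is strictly increasing if $\alpha<1$ or $\alpha>2$, strictly decreasing if $1<\alpha<2$, and constant if $\alpha\in\{1,2\}$. Also $e_\alpha<\alpha/2$ if $\alpha>2$.

Now $\varphi'(G(s))=rf_{\kappa-1}(rs)/f_{\kappa-1}(s)$. The derivative of this expression has the sign of $e_{\kappa-1}(rs)-e_{\kappa-1}(s)$, which is $-\sigma$. This proves Step~1.

\smallskip
\noindent\textbf{Step 2: a cubic minorant.} Fix $s_0\in(0,1)$. Let $\mu=\varphi'(G(s_0))$ and
\[
\psi(s)=\sigma\big(\mu G(s)-G(rs)\big).
\]
Then $\psi'(s_0)=0$. By Step~1 and $\varphi(0)=0$, we have $\psi(s_0)<0$. We claim that
\begin{equation}\label{eq:minorant}
\psi(s)\ge\psi(s_0)\big[3(s/s_0)^2-2(s/s_0)^3\big]\qquad\text{for all }s\in[0,1].
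\end{equation}
Put $\chi(s)=\psi(s)/s^2$, so that $\chi'(s_0)=-2\psi(s_0)/s_0^3>0$. The claim says that $\chi$ lies above its tangent at $s_0$. It suffices to show that $\chi'\le\chi'(s_0)$ on $(0,s_0)$ and $\chi'\ge\chi'(s_0)$ on $(s_0,1)$.

Let $J(s)=\sigma\,(G(s)/s^2)'$. Taylor's formula gives $G(s)/s^2=\int_0^1(1-t)G''(ts)\,dt$, so
\[
J(s)=\int_0^1t(1-t)\,\sigma G'''(ts)\,dt,\qquad\chi'(s)=\mu J(s)-r^3J(rs).
\]
In particular, $J$ is positive and increasing.

\emph{Case 1: $\kappa\notin(4,5)$.} Here $e_{\kappa-3}$ is nondecreasing, so $w\mapsto f_{\kappa-3}(te^w)$ is log-convex on $(-\infty,0)$ for each $t\in(0,1)$. Positive mixtures of log-convex functions are log-convex, by H\"older's inequality. So $w\mapsto J(e^w)$ is log-convex, and $J(rs)/J(s)$ is nonincreasing. Write
\[
\chi'(s)=J(s)\,\big[\mu-r^3J(rs)/J(s)\big].
\]
The first factor is positive and increasing. The second is nondecreasing, and positive at $s_0$. Both required inequalities follow.

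\emph{Case 2: $\kappa\in(4,5)$.} Here $\sigma=1$, and $e_{\kappa-1}<2$ gives $\mu\ge r^3$. The fourth derivative $G^{(4)}$ is a positive multiple of $(1+s)^{\kappa-4}+(1-s)^{\kappa-4}$. By the binomial series, $G^{(4)}(s)=d_0-\sum_{i\ge1}d_is^{2i}$ with every $d_i>0$. Letting $s\to1$ gives $\sum_{i\ge1}d_i=(1-2^{\kappa-5})d_0<d_0/2$. Comparing power series,
\[
(sJ'(s))'=\frac{d_0}{12}-\sum_{i\ge1}\frac{2i+1}{(2i+3)(2i+4)}\,d_is^{2i}\ge\frac{d_0}{12}-\frac16\sum_{i\ge1}d_i>0.
\]
Hence $s\chi''(s)\ge r^3[sJ'(s)-rsJ'(rs)]\ge0$, and $\chi$ is convex. This proves \eqref{eq:minorant}.

\smallskip
\noindent\textbf{Step 3: conclusion.} Take expectations in \eqref{eq:minorant} and apply Lemma~\ref{lem:cubic} to $\xi/s_0$ and $\xi'/s_0$. As $\psi(s_0)<0$, we get $\E[\psi(S)]\ge\psi(s_0)/2$. With $t_0=G(s_0)$, this reads
\[
2\sigma a_1\le\sigma\big[\varphi(t_0)+\varphi'(t_0)(2a_2-t_0)\big].
\]
This holds for all $t_0\in(0,1)$. The continuous concave function $\sigma\varphi$ is the infimum of these tangents, so $\sigma a_1\le\sigma\varphi(2a_2)/2$. Concavity also gives $\sigma\varphi(w)\ge\sigma\varphi(1)w$ on $[0,1]$, so $\sigma a_1\ge\sigma\varphi(1)a_2$.

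If $a_2=0$, then $a_1=0$. Otherwise we have shown that $a_1$ lies between the values of $a_2\varphi(w)/w$ at $w=2a_2$ and at $w=1$. So $a_1=a_2\varphi(w)/w$ for some $w\in[2a_2,1]$. Take $s=G^{-1}(w)$ and $t=a_2/w\le\frac12$. \qed

\subsection{Proof of Theorem~\ref{thm:choice}}

The proof of the next lemma passes to finite samples, as in \cite{AY} (see also \citealp{BF}), and then shifts mass in the manner of \cite{MS}.

\begin{lemma}\label{lem:123}
Let $\lambda\in[1,2]$. For all i.i.d.\ real $\xi,\xi'$,
\[
\lambda\,\Pr(|\xi-\xi'|\le r)+\Pr(|\xi-\xi'|>1)\ge v_n(\lambda).
\]
Distributions with strictly positive densities come arbitrarily close to equality.
\end{lemma}

\begin{proof}
Write $I(\nu)$ for the left side when $\xi$ has law $\nu$. If $\nu_k$ is the empirical law of $k$ independent draws from $\nu$, then $\E[I(\nu_k)]=(1-1/k)I(\nu)+\lambda/k$. Letting $k\to\infty$, it suffices to treat $\nu$ with finite support.

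Suppose that two atoms $s\ne s'$ are within distance $r$. Then $I(\nu+t(\delta_s-\delta_{s'}))$ is affine in $t$, because the coefficient of $t^2$ is $\lambda+\lambda-2\lambda=0$. So we can move all the mass of one of these atoms to the other without increasing $I$. We may thus assume that consecutive atoms are more than $r$ apart. List their masses $w_1,w_2,\dots$ from left to right. Atoms whose indices differ by at least $n$ are more than $nr\ge1$ apart, so
\[
I(\nu)\ge R(w):=\lambda\sum_iw_i^2+2\sum_{j-i\ge n}w_iw_j .
\]

Minimize $R$ over probability vectors no longer than $w$, and replace $w$ by a minimizer of the shortest length $m$. Deleting a zero entry does not increase $R$, so every $w_i$ is positive. With $R^*=R(w)$, the first-order conditions are
\begin{equation}\label{eq:foc}
\lambda w_i+\sum_{j:\,|j-i|\ge n}w_j=R^*,\qquad i=1,\dots,m.
\end{equation}
Suppose that $m\ge n+3$. Let $\zeta$ equal $1$ in positions $1,2$, equal $-1$ in positions $n+2,n+3$, and vanish elsewhere. By \eqref{eq:foc},
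\[
R(w+t\zeta)=R^*+t^2R(\zeta)=R^*+t^2(4\lambda-8)\le R^*.
\]
Raising $t$ until an entry vanishes produces a shorter minimizer, a contradiction. Three cases remain.

If $m\le n$, then $R^*=\lambda/m$. So $1/R^*\le n/\lambda$, which is at most the first term in \eqref{eq:v}.

If $m=n+1$, then \eqref{eq:foc} gives $w_i=R^*/\lambda$ for $2\le i\le n$, and $(\lambda+1)(w_1+w_{n+1})=2R^*$. Since the entries sum to one, $1/R^*$ is the first term in \eqref{eq:v}.

If $m=n+2$, then $w_i=R^*/\lambda$ for $3\le i\le n$. The sums $X=w_1+w_{n+2}$ and $Y=w_2+w_{n+1}$ satisfy $(\lambda+1)X+Y=2R^*$ and $X+\lambda Y=2R^*$. Thus
\[
X=\frac{2(\lambda-1)R^*}{\lambda^2+\lambda-1},\qquad Y=\frac{2\lambda R^*}{\lambda^2+\lambda-1},
\]
and $1/R^*$ is the second term in \eqref{eq:v}. In every case $R^*\ge v_n(\lambda)$.

For sharpness, use the formulas of the last two cases with $w_i=w_{m+1-i}$. They define probability vectors that satisfy \eqref{eq:foc}, so one of them has $R(w)=v_n(\lambda)$. Since $(n-1)r<1$, we can pick $\tau$ with $r<\tau<1/(n-1)$. Put mass $w_i$ at $i\tau$. Distinct atoms are then more than $r$ apart, and they are more than $1$ apart exactly when their indices differ by at least $n$. So this law has $I=R(w)$. No distance between atoms equals $r$ or $1$. Adding an independent normal variable of small variance therefore changes both probabilities arbitrarily little.
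\end{proof}

We use the coordinates $\alpha=2\rho(A,B)-1$ and $\beta=2\rho(C,D)-1$. Let $P\subseteq[-1,1]^2$ be the set defined by \eqref{eq:choice}. It is compact, convex and symmetric about the origin.

\smallskip
\noindent\textbf{Necessity.} It suffices to consider one agent. If $d=0$, then $\alpha=\beta=0$. Changing the sign of $d$ changes the sign of $(\alpha,\beta)$. So let $d>0$, and rescale the shocks so that $d=1$. Then
\[
\alpha=\Pr(|\xi-\xi'|\le1),\qquad\beta=\Pr(|\xi-\xi'|\le r),\qquad0\le\beta\le\alpha\le1 .
\]
Let $\lambda\in[1,\lambda_n]$. Lemma~\ref{lem:123} gives $\alpha-\lambda\beta\le1-v_n(\lambda)$. In the other direction, $\lambda\beta-\alpha\le\lambda-1\le1-v_n(\lambda)$, where the last step uses $\lambda\le\lambda_n$. So $(\alpha,\beta)\in P$.

\smallskip
\noindent\textbf{Sufficiency.} Let $K\subseteq P$ be the closure of the range when shocks have strictly positive densities. It is compact and convex. It is symmetric, because $0<x<y$ allows either sign of $d$. Vanishing shocks give $(1,1)\in K$, and hence $(-1,-1)\in K$. The construction in Lemma~\ref{lem:123}, with $n$ equal masses, gives $(1,1/n)\in K$.

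To prove $K=P$, we show that every linear function attains its maximum over $P$ at a point of $K$. By symmetry we may assume that its coefficient on $\beta$ is nonpositive. It then belongs to one of three families.
\begin{enumerate}
\item Nonnegative combinations of $\alpha$ and $\alpha-\beta$. Both are maximized over $P$ at $(1,1/n)$, because $v_n(1)=1/n$.
\item Positive multiples of $\alpha-\lambda\beta$ with $\lambda\in[1,\lambda_n]$. By Lemma~\ref{lem:123}, the upper bound $1-v_n(\lambda)$ is attained in $K$.
\item Nonnegative combinations of $\alpha-\lambda_n\beta$ and $-\alpha$. Both are maximized over $P$ at $(-1,-1)$, because $1-v_n(\lambda_n)=\lambda_n-1$.
\end{enumerate}
Hence $K=P$.

Finally, \eqref{eq:two} follows from \eqref{eq:choice} at $\lambda=1$ and $\lambda=\lambda_n$. The first bound is an equality at $(\alpha,\beta)=(1,1/n)$. The second is an equality at the limit point supplied by Lemma~\ref{lem:123} for $\lambda=\lambda_n$, where $\rho(C,D)\ge1/2$. So neither constant can be lowered. \qed

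\end{document}
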